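\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\then}{\triangleright}

\begin{document}

\title{The Moser--Tardos Distribution by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haeupler, Saha and Srinivasan proved that, under the condition of the Lov\'asz Local Lemma, an arbitrary event $B$ ever holds during the Moser--Tardos algorithm with probability at most $\Pr[B]\prod_{C\in\Gamma(B)}(1-x_C)^{-1}$. They deduced that, given a little slack, it suffices to run the algorithm on a polynomial-sized core of the bad events. We give short, self-contained proofs of both theorems. They rest on one lemma, proved in a paragraph by induction on the set of events that may be resampled. No witness structure is built or counted, and nothing from the Moser--Tardos analysis is assumed. The Moser--Tardos running-time bound follows from the same lemma, and the core theorem comes out with one hypothesis fewer.
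\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) \cite{EL,AS} guarantees that a family of unlikely, sparsely dependent ``bad'' events can all be avoided. When the events are determined by independent variables, the algorithm of Moser and Tardos (MT) \cite{MT} finds an assignment avoiding them: sample all variables, and as long as some bad event holds, pick one and resample its variables. Haeupler, Saha and Srinivasan \cite{HSS} obtained two main results about this algorithm.
\begin{description}
\item[(a)] \emph{The distribution theorem} \cite[Theorem 2.2]{HSS}. Every event obeys the same probability bound during the algorithm as it does in the LLL-distribution, that is, the product distribution conditioned on avoiding all bad events.
\item[(b)] \emph{The core theorem} \cite[Theorem 3.4]{HSS}. If the LLL condition holds with slack in the exponent, the algorithm may ignore all but polynomially many bad events and will still avoid all of them with high probability.
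\end{description}
We prove (a) in Section~\ref{sec:dist} and (b) in Section~\ref{sec:core}, in both cases for the general asymmetric condition and an arbitrary rule for picking the event to resample.

The idea is to imitate the classical proof of the LLL. That proof shows by induction that \emph{forbidding} one more event $A$ multiplies the probability of success by at least $1-x_A$. We show by induction that \emph{allowing} one more event $A$ to be resampled multiplies the probability of reaching any given target by at most $1/(1-x_A)$. The induction closes because the target may be any set of resampling tables, and not just a set of assignments.

\subsection{Preliminaries}
\label{sec:prelim}

Let $\V$ be a set of $n$ independent random variables, and let $\A$ be a finite family of bad events. Each event $B$, bad or not, is determined by a set $\vbl(B)\subseteq\V$. Write $\Gamma(B)$ for the set of $A\in\A\setminus\{B\}$ with $\vbl(A)\cap\vbl(B)\neq\emptyset$. An assignment is \emph{good} if no bad event holds. The \emph{LLL condition} asks for numbers $x_A\in(0,1)$ such that
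\begin{equation}\label{eq:lll}
\Pr[A]\ \le\ x'_A:=x_A\prod_{C\in\Gamma(A)}(1-x_C)\qquad\text{for all }A\in\A .
\end{equation}
We assume (\ref{eq:lll}) throughout. A bad event with no variables is then impossible, and we discard it.

As in \cite{MT}, all samples are drawn in advance. A \emph{table} $\omega$ has one infinite column of values for each variable. In a random table the entries are independent, each distributed as the variable of its column. The top row is the current assignment, and we identify an event $B$ with the set of tables whose top row satisfies $B$.

For $A\in\A$, the \emph{move} $A$ deletes the top entry of each column in $\vbl(A)$ and shifts the rest of these columns up, producing a table $\sigma_A\omega$. The move is \emph{legal} at $\omega$ if $\omega\in A$. Whatever the selection rule, a run of the MT algorithm is a sequence of legal moves starting from a random table.

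\subsection{Review of Earlier Analyses}

The proof of (a) in \cite{HSS} adapts the three steps of \cite{MT}. One extracts a witness tree from the log of the run, bounds the probability that a fixed tree appears, and sums over all trees by means of a branching process. Later work sharpened and generalized the theorem, with trees \cite{HS} or with witness DAGs \cite{Har1,Har2} as the witnesses. The most streamlined treatment we know is that of Harris, Iliopoulos and Kolmogorov \cite{HIK}, who bound the probability of a witness DAG by a product of transition matrices and then sum over DAGs. The recent exposition of the MT theorem by Sason \cite{Sason} uses witness trees. So does the formalization by Mishra and Tsintsilidas \cite{MiT}, which replaces the branching process by a finite argument. The proof below needs none of the three steps.

Its ingredients have precedents. The table comes from \cite{MT}, and Haeupler and Harris \cite{HH} consider all runs compatible with one table at once. The two parts of Lemma~\ref{lem:move} are forms of the regeneration property of \cite{HV1} and the commutativity property of \cite{Kol,HIK}. The shape of the induction is that of the nonconstructive proofs \cite{EL,AS,HV2}. Cutting a word at the occurrences of one letter is a standard way to count heaps, or traces \cite{Vie}; these objects underlie the analysis of Kolipaka and Szegedy \cite{KS}, as Knuth \cite{Knu} makes explicit. Grouping the bad events into $n$ cliques is done in \cite{HSS,HH}. What we have not seen before is Lemma~\ref{lem:main}, which runs the induction directly on probabilities of sets of tables and leaves nothing to count.

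\section{The Distribution of the Algorithm}
\label{sec:dist}

\begin{theorem}[{\cite[Theorem 2.2]{HSS}}]\label{thm:dist}
Assume (\ref{eq:lll}), and let $B$ be any event determined by $\V$. The probability that $B$ holds at some time during the MT algorithm, and hence the probability that it holds in the output, is at most
\[
\Pr[B]\prod_{C\in\Gamma(B)}(1-x_C)^{-1}.
\]
\end{theorem}

For a measurable set $F$ of tables, $A\in\A$ and $S\subseteq\A$, define
\begin{align*}
A\then F&=\{\omega\in A:\ \sigma_A\omega\in F\},\\
F_S&=\{\omega:\ \text{some finite, possibly empty, sequence of legal moves from $S$ takes $\omega$ into $F$}\},\\
\partial F&=\{C\in\A:\ C\then F\not\subseteq F\}.
\end{align*}
Thus $A\then F$ consists of the tables that the legal move $A$ takes into $F$, and $\partial F$ consists of the moves that can enter $F$ from outside. The set $F_S$ is measurable because there are only countably many finite sequences of moves.

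\begin{lemma}\label{lem:move}
\textup{(i)} $\Pr[A\then F]=\Pr[A]\Pr[F]$. \qquad \textup{(ii)} $\partial(A\then F)\subseteq\Gamma(A)\cup\partial F$.
\end{lemma}

\begin{proof}
(i) Whether $\omega\in A$ depends only on the entries that $\sigma_A$ deletes. The other entries form $\sigma_A\omega$, which is again a random table.

(ii) Let $C\notin\Gamma(A)\cup\partial F$. Either $C=A$, or the two moves read and shift disjoint columns. In both cases their order is irrelevant, so $C\then(A\then F)=A\then(C\then F)\subseteq A\then F$.
\end{proof}

\begin{lemma}\label{lem:main}
For every $S\subseteq\A$ and every measurable set $F$ of tables,
\[
\Pr[F_S]\ \le\ \Pr[F]\prod_{C\in S\cap\partial F}(1-x_C)^{-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all $F$ at once. If $S\cap\partial F=\emptyset$, then $F_S=F$ and we are done. Otherwise pick $A\in S\cap\partial F$, and put $R=S\setminus\{A\}$ and $G=A\then F_S$. A sequence of legal moves from $S$ that ends in $F$ either never uses $A$, or is at a table of $G$ just before it first uses $A$. Hence
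\begin{equation}\label{eq:split}
F_S\ \subseteq\ F_R\cup G_R .
\end{equation}
No move in $S$ enters $F_S$ from outside, so Lemma~\ref{lem:move}(ii) gives $R\cap\partial G\subseteq\Gamma(A)$. By the induction hypothesis for $G$, Lemma~\ref{lem:move}(i) and (\ref{eq:lll}),
\[
\Pr[G_R]\ \le\ \Pr[A]\Pr[F_S]\prod_{C\in\Gamma(A)}(1-x_C)^{-1}\ \le\ x_A\Pr[F_S].
\]
Now (\ref{eq:split}) yields $(1-x_A)\Pr[F_S]\le\Pr[F_R]$, and the induction hypothesis for $F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
A move outside $\Gamma(B)$ either leaves the variables of $B$ alone, or is $B$ itself and is legal only inside $B$. So $\partial B\subseteq\Gamma(B)$. If $B$ ever holds during the run, then the initial table lies in $B_{\A}$. Apply Lemma~\ref{lem:main} with $F=B$ and $S=\A$.
\end{proof}

\paragraph{Remarks}
\begin{itemize}
\item The set $B_\A$ does not depend on the selection rule. The rule may therefore be randomized or adversarial, and may even inspect the whole table.
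\item The same induction works under Shearer's condition \cite{She}, as the witness analyses do \cite{KS,Har1}. Let $q_S=\sum_I\prod_{A\in I}(-\Pr[A])$, summed over the sets $I\subseteq S$ of pairwise variable-disjoint events. In place of (\ref{eq:lll}), assume $q_S>0$ for all $S\subseteq\A$. Then $\Pr[F_S]\le\Pr[F]\,q_U/q_S$ for every $U\subseteq S\setminus\partial F$. This is trivial for $U=S$. Otherwise take $A\in S\setminus U$, so that (\ref{eq:split}) and induction give
\[
q_R\Pr[F_S]\ \le\ q_U\Pr[F]+\Pr[A]\,q_{R\setminus\Gamma(A)}\Pr[F_S],
\]
and use the identity $q_S=q_R-\Pr[A]\,q_{R\setminus\Gamma(A)}$.
\end{itemize}

\section{Super-Polynomially Many Bad Events}
\label{sec:core}

We first use Lemma~\ref{lem:main} to count resamplings. For $K\subseteq\A$, let $N_K(\omega)$ be the supremum, over all finite sequences of legal moves starting at $\omega$, of the number of moves that belong to $K$. Call $K$ a \emph{clique} if every two of its events share a variable. By assigning each bad event to one of its variables, we fix a partition of $\A$ into $n$ cliques $K_1,\dots,K_n$, some possibly empty.

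\begin{theorem}\label{thm:count}
Assume (\ref{eq:lll}). For every $K\subseteq\A$ and every integer $k\ge1$,
\[
\Pr[N_K\ge k]\le\rho(K)^k,\qquad\text{where}\quad
\rho(K)=\sum_{A\in K}\Pr[A]\prod_{C\in\Gamma(A)\setminus K}(1-x_C)^{-1}.
\]
If $K$ is a clique, $\theta>0$, and $\Pr[A]\le\theta x'_A$ for all $A\in K$, then $\rho(K)\le\theta$.
\end{theorem}

\begin{proof}
Let $j\ge 0$ and $F=\{N_K\ge j\}$. Prefixing a legal move to a sequence cannot lower its count, so $\partial F=\emptyset$, and thus $\partial(A\then F)\subseteq\Gamma(A)$. Cutting a sequence at its first move from $K$ shows that
\[
\{N_K\ge j+1\}\ \subseteq\ \bigcup_{A\in K}(A\then F)_{\A\setminus K}.
\]
By Lemmas~\ref{lem:main} and~\ref{lem:move}(i), the right side has probability at most $\rho(K)\Pr[F]$. This proves the first claim. For the second,
\[
\rho(K)\ \le\ \theta\sum_{A\in K}x_A\prod_{C\in K\setminus\{A\}}(1-x_C)\ \le\ \theta,
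\]
because the sum is the probability of exactly one head among independent coins with biases $x_A$, $A\in K$.
\end{proof}

Since $\rho(\{A\})\le x_A$, the expected number of resamplings of $A$ is at most $\sum_{k\ge1}x_A^k=x_A/(1-x_A)$. This is the theorem of Moser and Tardos. In particular, the algorithm terminates almost surely.

Following \cite{HSS}, call a family of events \emph{efficiently verifiable} if, for any assignment, one can efficiently find a member that holds or report that none does. This is the property needed to implement the MT algorithm on that family.

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{HSS}}]\label{thm:core}
Let $n\ge2$, $\eps\in(0,1)$ and $c>0$. Suppose that numbers $x_A\in(0,1-\eps)$ satisfy
\[
\Pr[A]^{1-\eps}\ \le\ x_A\prod_{C\in\Gamma(A)}(1-x_C)\qquad\text{for all }A\in\A .
\]
\begin{enumerate}
\item For every $p>0$, the core $\A_p=\{A\in\A:\Pr[A]\ge p\}$ has at most $n/p$ events.
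\item Let $0<p\le(2n^{c+1})^{-1/\eps}$ and $k=\lceil\eps^{-2}\ln(2n^{c+1})\rceil$. Run the MT algorithm on $\A_p$ alone, for at most $nk$ resamplings. With probability at least $1-n^{-c}$, it ends with an assignment that avoids every event of $\A$.
\end{enumerate}
Thus for constant $\eps$ and $c$, a core of size $\poly(n)$ suffices. If it is efficiently verifiable, this is an efficient Monte Carlo algorithm making $O(n\eps^{-2}\log n)$ resamplings.
\end{theorem}

\begin{proof}
The hypothesis gives $\Pr[A]\le\Pr[A]^{\eps}x'_A$, so (\ref{eq:lll}) holds. It follows that $\Pr[A]\le x_A<1-\eps$, whence $\Pr[A]^\eps\le e^{-\eps^2}$. Apply Theorem~\ref{thm:count} to the cliques $K_i$ and $L_i=K_i\setminus\A_p$ to get
\[
\rho(K_i)\le e^{-\eps^2},\qquad \rho(L_i)\le p^{\eps}.
\]
Part 1 follows from $p\,|\A_p|\le\sum_{A\in\A}\Pr[A]\le\sum_i\rho(K_i)\le n$.

For part 2, the choices of $k$ and $p$ give
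\[
\Pr[N_{K_i}\ge k]\le e^{-\eps^2k}\le\tfrac12n^{-c-1},\qquad
\Pr[N_{L_i}\ge1]\le p^{\eps}\le\tfrac12n^{-c-1}.
\]
So with probability at least $1-n^{-c}$, the initial table has $N_{K_i}<k$ and $N_{L_i}=0$ for every $i$. For such a table the run makes fewer than $nk$ moves, so it stops because no core event holds. No other bad event holds then either, since it would extend the run by a legal move from some $L_i$.
\end{proof}

\paragraph{Remarks}
\begin{itemize}
\item The statement in \cite{HSS} also assumes $\log(1/\delta)\le\poly(n)$, where $\delta=\min_Ax'_A$, and allows $O(n\eps^{-2}\log(n/\eps^2))$ resamplings. Theorem~\ref{thm:core} therefore implies it. Bounds free of parameters such as $\delta$ were obtained earlier, for related questions, in \cite{KS,HH,Har2}.

\item The running-time estimates of \cite[Theorem 3.1]{HSS} are also easy to recover. Suppose $\Pr[A]\le(1-\eta)x'_A$ for all $A$, with $\eta\in(0,1)$. By Theorem~\ref{thm:count}, each $N_{K_i}$ is stochastically dominated by an exponential variable of mean $1/\eta$. Hence the total number $N$ of resamplings has $\E N\le n/\eta$, a bound known from \cite{KS,HH}. By convexity $\E\, e^{\eta N/(2n)}\le2$, so $\Pr[N\ge4\lambda n/\eta]\le e^{-\lambda}$ for all $\lambda\ge1$.

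\item Without slack, \cite{HSS} combines the MT bound with the estimate $\sum_Ax_A\le n\log_2(1/\delta)$, which holds for $\delta\le1/2$. We did not need it, but it has a short proof. For a clique $K$ of $r\ge2$ events, the inequalities $x(1-x)\le4^{-x}$ and $1-x\le2^{-x}$ on $[0,1]$ give
\[
\delta^r\ \le\ \prod_{A\in K}x'_A\ \le\ \prod_{A\in K}x_A(1-x_A)^{r-1}\ \le\ 2^{-r\sum_{A\in K}x_A}.
\]
So $\sum_{A\in K}x_A\le\log_2(1/\delta)$, which is also clear for $r\le1$. Now sum over $K_1,\dots,K_n$.
\end{itemize}

\end{document}
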